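\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\check R}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\smallskip}

\begin{document}

\begin{center}
{\LARGE Commuting quantum traces: analytic eigenvectors and the homogeneous limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the commuting traces attached to an arbitrary unitary regular solution of the Yang--Baxter and reflection equations. With crossing symmetry, we prove that the transfer matrix of the $n$-site chain has an orthonormal eigenbasis which is real analytic in the inhomogeneities on all of $\RR^n$, and that every eigenvalue has a global Yang--Yang function. Consequently the traces, suitably renormalized, span an algebra of the same dimension at every real point. If they are complete for one value of the inhomogeneities, they are complete for the homogeneous chain. No Bethe ansatz is used.
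\end{abstract}

\section{Introduction}

Commuting operators for open chains were built by Sklyanin \cite{Sk} from solutions of the Yang--Baxter equation and of Cherednik's reflection equation \cite{Ch1}. For $\R=PR$, with $P$ the permutation, these read
\begin{align}
\R_1(u)\R_2(u+v)\R_1(v)&=\R_2(v)\R_1(u+v)\R_2(u),\label{ybe}\\
\R(u-v)K(u)\R(u+v)K(v)&=K(v)\R(u+v)K(u)\R(u-v).\label{re}
\end{align}
Here $\R_i$ acts on sites $i,i+1$, each carrying a finite-dimensional space $V$. There are two reflection matrices. In (\ref{re}), $K=K^-$ acts on the first site and on an optional finite-dimensional boundary space $V_b$, while $K=K^+$ acts on the second site. A chain with inhomogeneities $z=(z_1,\dots,z_n)$ has the space of states $L=V_b\otimes V^{\otimes n}$ and the monodromy matrix
\begin{equation}
\U(u;z)=\R_n(u+z_n)\cdots\R_1(u+z_1)\,K^-_1(u)\,\R_1(u-z_1)\cdots\R_n(u-z_n)
\end{equation}
on $L\otimes V$. Its trace against a dual reflection matrix is the transfer matrix $t(u;z)$. Avan and Doikou \cite{AD} enlarged this to a family of quantum traces, and derived their commutativity from general properties of the $R$ matrix alone.

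Such a family is meant to single out the eigenstates of the chain. The results we know on this point depend on the model. Simplicity of the spectrum has been proved for closed rational chains of type $A$ \cite{MTV1,CLV} and for Gaudin models \cite{MTV2,Ry}, using explicit descriptions of the spectrum by Wronskians or opers. For open chains, separation of variables gives a simple spectrum when $z$ is generic \cite{FN,MN}. The physical chain, however, sits at $z=0$, where that construction degenerates; see for instance \cite{BBR}. One must then take a limit in $n$ variables.

General perturbation theory does not control such a limit. Rellich's theorem diagonalizes an analytic normal family in one real variable \cite{Ka}, but it fails in two: the eigenvectors of $z_1\sigma^x+z_2\sigma^z$ have no limit at the origin. In several variables one needs blow-ups \cite{KP}, a normal crossing discriminant \cite{PR}, or a spectral variety already known to be smooth \cite{MTV2,KS}. We shall show that the Yang--Baxter and reflection equations exclude these singularities, for every unitary solution.

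The conditions used in this paper are the following.

{\bf I.} The matrices $\R,K^\pm$ are meromorphic on $\CC$ and satisfy (\ref{ybe}), (\ref{re}).

{\bf II.} The spaces $V,V_b$ are Hermitian. Each $X\in\{\R,K^-,K^+\}$ is unitary for real $u$, and
\begin{equation}
X(u)X(-u)=1,\qquad X(0)=1 .
\end{equation}
In particular $X$ has no real pole, and $X(u)^\dagger=X(-\bar u)$.

{\bf III.} At some imaginary $\rho$, the leading Laurent coefficient of $\R$ is a multiple of $|s\rangle\langle s|$, for a nondegenerate tensor $s\in V\otimes V$. For a scalar function $c$ and all $v\in V$,
\begin{equation}
\R_2(x-\rho)\R_1(x)\,(v\otimes s)=c(x)\,s\otimes v .\label{pass}
\end{equation}

Condition III is crossing symmetry, written in the form used for fusion \cite{MeN}. Under it the transfer matrix is
\begin{equation}
t(u;z)=\langle s|\,K^+_{n+2}(\rho-u)\,\U(u;z)\,|s\rangle ,\label{t}
\end{equation}
with $s$ placed at sites $n+1,n+2$. This is the trace of $\U$ against the dual matrix $\tr_2\big(K_2^+(\rho-u)|s\rangle\langle s|\big)$. After scalar normalization, I--III hold for the Hermitian XXX, XXZ and XYZ chains with real boundary fields, and for the rational orthogonal, symplectic and $G_2$ chains with free ends. The $sl_N$ chains with $N\ge3$ satisfy only I and II. We state our results so that they cover this case too.

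There are two main results.

{\bf 1.} The spectral projectors of $t(u;z)$, at first defined for generic $z$, extend analytically to all of $\RR^n$. The eigenvalues are even symmetric functions of $z$, and their values at $u=z_a$ derive from a potential (Theorem 1). In particular the homogeneous limit of the eigenspaces exists and is independent of how it is taken.

{\bf 2.} Consider the combinations of traces, with coefficients meromorphic in $z$, that have no poles. At every real $z$ they span an algebra of the generic dimension (Theorem 2). Thus no integral of motion is lost in the homogeneous limit.

Both rest on a rigidity property of commuting families (Proposition 1). The last section says what these results leave open.

\section{Spectra of commuting traces}

\subsection{Review on scattering operators}

The construction in this subsection is due to Cherednik \cite{Ch2}, and its relation to the transfer matrix is known \cite{Vl}. We include proofs because we need its first order deformation.

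Let $s_0,\dots,s_n$ generate the affine Weyl group of type $C_n$. It acts on $\CC^n$ with a parameter $\kappa$: $s_0$ sends $z_1$ to $-z_1$, $s_i$ exchanges $z_i$ and $z_{i+1}$ for $0<i<n$, and $s_n$ sends $z_n$ to $\kappa-z_n$. The subgroup $W=\langle s_0,\dots,s_{n-1}\rangle$ consists of the signed permutations. Put
\begin{equation}
C_{s_0}(z)=K^-_1(z_1),\qquad C_{s_i}(z)=\R_i(z_{i+1}-z_i),\qquad C_{s_n}(z)=K^+_n(\kappa/2-z_n).
\end{equation}
By I and II, the maps $(z,v)\mapsto(s_iz,C_{s_i}(z)v)$ obey the Coxeter relations. So $C$ extends to the whole group, with $C_{gh}(z)=C_g(hz)C_h(z)$. The elements
\[
g_a=s_a\cdots s_{n-1}\,s_n\,s_{n-1}\cdots s_1\,s_0\,s_1\cdots s_{a-1},\qquad 1\le a\le n,
\]
commute and act by $z\mapsto z+\kappa e_a$. The operators $Y_a^\kappa=C_{g_a}$ therefore satisfy
\begin{equation}
Y_a^\kappa(z+\kappa e_b)\,Y_b^\kappa(z)=Y_b^\kappa(z+\kappa e_a)\,Y_a^\kappa(z).\label{qkz}
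\end{equation}
Expand $Y_a^\kappa=Y_a+\kappa Y_a'+O(\kappa^2)$, and define
\begin{equation}
A_a=Y_a'Y_a^{-1},\qquad \nabla_aX=\partial_aX-[A_a,X],\qquad \partial_a=\partial/\partial z_a .
\end{equation}
Each $\nabla_a$ is a derivation. We call the $Y_a$ scattering operators. The Hamiltonian of the homogeneous chain is
\[
H=-i\,\frac{d}{du}\Big(\sum_{j=1}^{n-1}\R_j(u)+\tfrac12K_1^-(u)+\tfrac12K_n^+(u)\Big)\Big|_{u=0}.
\]

\head{Lemma 1: Flatness of the scattering operators}
{\it Assume I and II. The $Y_a$ and $A_a$ are holomorphic near $\RR^n$. The $Y_a$ commute, are unitary for real $z$, and satisfy
\begin{equation}
(\nabla_bY_a)\,Y_a^{-1}=(\nabla_aY_b)\,Y_b^{-1}.\label{flat}
\end{equation}
If $w\in W$ and $we_a=\pm e_b$, then $C_w(z)Y_a(z)C_w(z)^{-1}=Y_b(wz)^{\pm1}$. Near the origin, $Y_a=1+2iz_aH+O(|z|^2)$.}

\head{Lemma 2: The transfer matrix as a scattering operator}
{\it Assume I--III. The operators $t(u;z)$ commute with each other and with the $Y_a(z)$. For real $z$ one has $t(u;z)^\dagger=t(-\bar u;z)$. Moreover
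\begin{equation}
C_w(z)\,t(u;z)=t(u;wz)\,C_w(z)\quad(w\in W),\qquad t(z_a;z)=g(z_a)\,Y_a(z),\label{tY}
\end{equation}
where $g$ is a scalar meromorphic function, not identically zero.}

\head{Proof of Lemma 1}
Holomorphy and unitarity follow from II. The order $\kappa^0$ of (\ref{qkz}) is commutativity. The order $\kappa^1$ is
\begin{equation}
(\partial_bY_a)Y_b+[Y_a,Y_b']=(\partial_aY_b)Y_a+[Y_b,Y_a'].\label{first}
\end{equation}
Its left side is $(\nabla_bY_a)Y_b$ and its right side is $(\nabla_aY_b)Y_a$, which gives (\ref{flat}). Covariance follows from $wg_aw^{-1}=g_b^{\pm1}$. Finally, each $\R_j$ occurs twice in $Y_a$, with arguments $z_a+z_b$ and $z_a-z_b$ for some $b$. Each of $K^\pm$ occurs once, with argument $z_a$. This gives the expansion.

\head{Proof of Lemma 2}
Extend the chain by two sites, with inhomogeneities $z_{n+1}=u$ and $z_{n+2}=v$, and mark its scattering operators with a hat. Then
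\[
\hat Y_{n+1}^\kappa=\R_{n+1}(u+\kappa-v)\,K^+_{n+2}(u+\kappa/2)\,\R_{n+1}(u+v)\,\U(u;z).
\]
Choose a scalar function $f$ such that $f\R$ is holomorphic at $\rho$, with value $|s\rangle\langle s|$. The leading coefficient of (\ref{re}) at $u-v=\rho$ shows that
\[
\langle s|\,K_2^+(u)\,\R(2u-\rho)\,K_2^+(u-\rho)=d(u)\,\langle s|
\]
for a scalar $d$. It is not identically zero, since the three factors are generically invertible. Put
\begin{equation}
Z^\kappa=f(u+\kappa-v)\,d(u)^{-1}\,\hat Y_{n+1}^\kappa=Z+\kappa Z'+O(\kappa^2).
\end{equation}
For generic $u$ and $z$ this is holomorphic near $\kappa=0$, $v=u-\rho$. Relation (\ref{qkz}) for $a\le n$ and $b=n+1$ holds with $Z^\kappa$ in place of $\hat Y^\kappa_{n+1}$, because both sides acquire the same scalar.

Now set $v=u-\rho$. Let $\iota\psi=\psi\otimes s$ for $\psi\in L$, and let $\pi=\langle s|K^+_{n+2}(\rho-u)\U(u;z)$. Then
\begin{equation}
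Z=\iota\pi,\qquad \pi\iota=t(u;z),\qquad \hat Y_a^\kappa\,\iota=c_a^\kappa\;\iota\,Y_a^\kappa\quad(a\le n),\label{ip}
\end{equation}
with a generically nonzero scalar $c_a^\kappa$. The last relation holds because the $a$-th line crosses the two new sites once in each direction. By (\ref{pass}) and its inverse, each passage only produces a scalar.

Since $Z$ commutes with $\hat Y_a$, (\ref{ip}) gives
\begin{equation}
\pi\hat Y_a=c_a^0\,Y_a\pi ,\label{pi}
\end{equation}
and hence $[t(u),Y_a]=0$. To compare $t(u)$ and $t(u')$, add two pairs of sites, with inhomogeneities $(u,u-\rho,u',u'-\rho)$. The normalized operators $\hat Y_{n+1}$ and $\hat Y_{n+3}$ commute. By (\ref{pass}) they preserve $L\otimes s\otimes s$, and act there as generically nonzero multiples of $t(u)$ and $t(u')$.

For real $z$, II gives $\U(u)^\dagger=\U(-\bar u)$ and $K^+(\rho-u)^\dagger=K^+(\rho+\bar u)$. This proves the formula for the adjoint. The first relation in (\ref{tY}) holds because $g_{n+1}$ commutes with $W$.

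It remains to evaluate $t(z_a;z)$. Invert (\ref{pass}), multiply by $f(\rho-x)$ and let $x\to0$. This shows that contracting the last two factors of $s\otimes v$ with $\langle s|$ gives $\zeta v$, for a constant $\zeta$. It is nonzero because $s$ is nondegenerate. At $u=z_n$ the factor $\R_n(u-z_n)$ of $\U$ equals $1$, and (\ref{pass}) with $x=2z_n$ yields
\[
d(z_n)\,t(z_n;z)=\langle s|K^+_{n+2}(z_n)\R_{n+1}(2z_n-\rho)\,\U(z_n;z)|s\rangle=\zeta\,c(2z_n)\,Y_n(z).
\]
The other values of $a$ follow by covariance.

\subsection{Analytic diagonalization}

At $z=0$ all the $Y_a$ equal $1$, so the homogeneous point is the most degenerate one possible. We now show that (\ref{flat}) alone makes the eigenspaces regular there, and at every other real point.

\head{Proposition 1: Rigidity of flat commuting families}
{\it Let $Y_1,\dots,Y_n,A_1,\dots,A_n$ be matrices holomorphic near a point $z_0\in\RR^n$. Suppose that the $Y_a$ are invertible, commute, are normal for real $z$, and satisfy (\ref{flat}). Then near $z_0$
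\begin{equation}
Y_a=\sum_{j=1}^m y_{j,a}\,\Pi_j ,\qquad \Pi_j\Pi_k=\delta_{jk}\Pi_j,\qquad\sum_j\Pi_j=1,\label{dec}
\end{equation}
with holomorphic $\Pi_j\neq0$ and pairwise distinct holomorphic germs $y_j=(y_{j,1},\dots,y_{j,n})$. The forms $\sum_a\log y_{j,a}\,dz_a$ are closed.}

\head{Proof}
{\bf 1. Generic points.} Let $U\subset\CC^n$ be a small polydisc centred at $z_0$. Let $U^\circ\subset U$ be the set where the number of distinct joint eigenvalues takes its maximal value $m$. This number is the rank of the trace form on the algebra generated by the $Y_a(z)$. So $U^\circ$ is the complement of a proper analytic subset. It is connected, and its real points are dense in $U\cap\RR^n$.

The nilpotent parts of the $Y_a$ are holomorphic on $U^\circ$ and vanish at its real points, so they vanish. Hence (\ref{dec}) holds locally on $U^\circ$, with projectors of constant ranks $r_1,\dots,r_m$.

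{\bf 2. Matrix elements of the flatness relation.} Apply $\nabla_b$ to $Y_a\Pi_j=y_{j,a}\Pi_j$. This gives $\Pi_j(\nabla_bY_a)\Pi_j=(\partial_by_{j,a})\Pi_j$. By (\ref{flat}), $\partial_b\log y_{j,a}$ is then symmetric in $a,b$, which is the closedness statement.

Fix $k\ne j$ and write $\omega_b=\Pi_k\nabla_b\Pi_j$. The same computation gives
\begin{equation}
\Pi_k(\nabla_bY_a)\Pi_j=(y_{j,a}-y_{k,a})\,\omega_b ,\label{off}
\end{equation}
and (\ref{flat}) becomes
\begin{equation}
\Big(1-\frac{y_{k,a}}{y_{j,a}}\Big)\omega_b=\Big(1-\frac{y_{k,b}}{y_{j,b}}\Big)\omega_a .\label{sym}
\end{equation}
We also introduce the matrix-valued form
\begin{equation}
\omega=\sum_b\omega_b\,dz_b=\Pi_k\,d\Pi_j-\sum_b\Pi_kA_b\Pi_j\,dz_b .\label{om}
\end{equation}

{\bf 3. The space of eigenspaces.} Let $\Sigma^\circ$ be the set of tuples $(z,y_1,\dots,y_m,E_1,\dots,E_m)$ in which $z\in U^\circ$, the $y_j$ are the distinct joint eigenvalues, and $E_j$ is the eigenspace of $y_j$ and has dimension $r_j$. It is a finite unramified covering of $U^\circ$. Let $\Sigma$ be its closure in
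\[
U\times\CC^{nm}\times\prod_j{\rm Gr}(r_j).
\]
The set $\Sigma^\circ$ is obtained from the analytic set $\{(Y_a(z)-y_{j,a})E_j=0\text{ for all }a,j\}$ by removing an analytic subset. So $\Sigma$ is analytic. It is proper over $U$.

Choose real points of $U^\circ$ tending to $z_0$, and lift them to $\Sigma^\circ$. A subsequence converges to a point $p\in\Sigma$ over $z_0$. The spaces $E_j$ are mutually orthogonal along the sequence, hence also at $p$. Near $p$ they therefore form a direct sum, and the projectors $\Pi_j$ of this direct sum are holomorphic functions on $\Sigma$.

{\bf 4. The point $p$ is isolated in the fibre over $z_0$.} Suppose not. Then the fibre contains an irreducible curve germ through $p$. On this curve $z$ and the $y_j$ are constant, so some $\Pi_j$ is not.

Take a resolution of singularities $\tilde\Sigma\to\Sigma$ near $p$ \cite{Hi}. It is proper and surjective, and the preimage of $\Sigma^\circ$ is dense. There is thus a holomorphic disc $D$ in $\tilde\Sigma$, mapping to our curve, on which some $\Pi_j$ is not constant. Near $D$ the form (\ref{om}) and the left sides of (\ref{off}) are holomorphic. The individual coefficients $\omega_b$ need not be. We claim that the pullback $\omega|_D$ vanishes for every pair $k\neq j$.

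$\bullet$ Suppose $y_{j,a}(p)\ne y_{k,a}(p)$ for some $a$. Then (\ref{off}) shows that all $\omega_b$ are holomorphic near $D$. Since $dz_b|_D=0$, we get $\omega|_D=0$.

$\bullet$ Otherwise the functions $f_a=\log(y_{j,a}/y_{k,a})$ can be chosen holomorphic near $D$ and zero on $D$. By step 2, locally $\sum_af_a\,dz_a=d\Phi$. The function $\Phi$ is constant on $D$. It is not constant on $\tilde\Sigma$, because $y_j\ne y_k$ on $\Sigma^\circ$, where the $z_a$ are local coordinates. Put
\[
\tilde\omega=\sum_a\frac{f_a}{1-e^{-f_a}}\,\omega_a\,dz_a=\omega+\sum_a h(f_a)\,(1-e^{-f_a})\,\omega_a\,dz_a ,
\]
where $h$ is holomorphic at $0$. By (\ref{off}), each $(1-e^{-f_a})\omega_a$ is holomorphic. So $\tilde\omega$ is holomorphic, and $\tilde\omega|_D=\omega|_D$. Relation (\ref{sym}) now reads
\begin{equation}
\tilde\omega\wedge d\Phi=0 .
\end{equation}
Suppose that a matrix entry $\theta$ of $\tilde\omega$ has a nonzero pullback at some point of $D$. The form $\theta$ does not vanish there. It satisfies $\theta\wedge d\theta=0$, being proportional to $d\Phi$ on a dense set. By the Frobenius theorem, $\theta$ is locally a nonvanishing multiple of $dx$, for a coordinate $x$. Then $d\Phi\wedge dx=0$, so $\Phi$ is a nonconstant function of $x$ alone. As $\Phi$ is constant on $D$, so is $x$. Hence $\theta|_D=0$ near that point, a contradiction.

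This proves the claim. By (\ref{om}), $\Pi_k\,d\Pi_j=0$ on $D$ for all $k\ne j$. Also $\Pi_j\,d\Pi_j=-\sum_{k\neq j}\Pi_j\,d\Pi_k=0$ on $D$. So every $\Pi_j$ is constant on $D$, contrary to the choice of $D$.

{\bf 5. Descent to $U$.} Since $p$ is isolated in its fibre, it has arbitrarily small neighbourhoods $\Sigma_1$ that are proper over a polydisc $U_1\ni z_0$. Then $\Sigma_1\cap\Sigma^\circ$ is a nonempty covering of the connected set $U_1\cap U^\circ$. Two of its points over the same $z$ differ by a reordering of the eigenspaces. If $\Sigma_1$ is small, the reordering is trivial, because the projectors $\Pi_j(p)$ are distinct.

The covering thus has one sheet. So $\Pi_j$ and $y_j$ are single-valued bounded holomorphic functions on $U_1\cap U^\circ$. By Riemann's theorem they extend to $U_1$. This proves Proposition 1.

\medskip
The transfer matrix may split the eigenspaces of the $Y_a$ further, and Proposition 1 does not control that splitting. The next lemma does.

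\head{Lemma 3: The transfer matrix on a joint eigenspace}
{\it Assume I--III, and let $\Pi$ be one of the projectors (\ref{dec}) of the scattering operators. Then $\Pi\,(\nabla_at(u))\,\Pi$ commutes with $t(u)$, for all $a$ and $u$.}

\head{Proof}
It suffices to take $u$ and $z$ generic. Then $t=t(u;z)$ is invertible, by (\ref{tY}). It commutes with $\Pi$. We use the extended chain from the proof of Lemma 2, where $\partial_u$ is taken at fixed $v$. Differentiating $[Z,\hat Y_a]=0$, and writing (\ref{first}) for $Z^\kappa$, gives
\begin{align}
[\partial_uZ,\hat Y_a]+[Z,\partial_u\hat Y_a]&=0,\label{e1}\\
(\partial_u\hat Y_a)Z+[\hat Y_a,Z']&=(\partial_aZ)\hat Y_a+[Z,\hat Y_a'].\label{e2}
\end{align}
Now set $v=u-\rho$. Let $y$ be the eigenvalue of $Y_a$ on $\Pi$, and write $c_a^\kappa=c_0+\kappa c_1+O(\kappa^2)$. For an operator $X$ on the extended chain put $\langle X\rangle=\Pi\,\pi X\iota\,\Pi$. By (\ref{ip}) and (\ref{pi}),
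\[
\langle X\hat Y_a\rangle=\langle\hat Y_aX\rangle=c_0y\,\langle X\rangle,\qquad\langle XZ\rangle=\langle X\rangle\,t,\qquad\langle ZX\rangle=t\,\langle X\rangle .
\]
Hence (\ref{e1}) says that $G=\langle\partial_u\hat Y_a\rangle$ commutes with $t$. As $\iota$ does not depend on $z$, (\ref{ip}) also gives
\[
\langle\partial_aZ\rangle=t\,\Pi(\partial_at)\Pi,\qquad\langle\hat Y_a'\rangle=y\,t\,\big(c_0\,\Pi A_a\Pi+c_1\Pi\big).
\]
Inserting these in (\ref{e2}), we find
\[
G\,t=c_0\,y\;t\;\Pi\big(\partial_at-[A_a,t]\big)\Pi .
\]
The left side commutes with $t$, and $c_0\,y\,t$ is invertible. This proves the lemma.

\medskip
We can now state the main result.

\head{Theorem 1}
{\it (a) Assume I and II. There are nonzero orthogonal projectors $\Pi_1(z),\dots,\Pi_m(z)$ with sum $1$, and distinct real functions $F_1(z),\dots,F_m(z)$, all real analytic on the whole of $\RR^n$, such that
\begin{equation}
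Y_a(z)=\sum_j e^{\,i\partial_aF_j(z)}\,\Pi_j(z),\qquad H=\tfrac12\sum_j\partial_1^2F_j(0)\,\Pi_j(0).
\end{equation}
For generic $z$ the $\Pi_j(z)$ are exactly the joint spectral projectors of the $Y_a(z)$. For $w\in W$,
\begin{equation}
F_j(wz)=F_j(z),\qquad C_w(z)\Pi_j(z)=\Pi_j(wz)C_w(z).\label{cov}
\end{equation}

(b) Assume also III. The $\Pi_j$ split into nonzero orthogonal projectors $P_\alpha(z)$, real analytic on $\RR^n$ and covariant as in (\ref{cov}), such that
\begin{equation}
t(u;z)=\sum_\alpha\tau_\alpha(u;z)\,P_\alpha(z).
\end{equation}
The functions $\tau_\alpha$ are pairwise distinct and $W$-invariant in $z$. If $P_\alpha$ is a summand of $\Pi_j$, then $\tau_\alpha(z_a;z)=g(z_a)\,e^{i\partial_aF_j(z)}$. In particular, $t(u;z)$ has an orthonormal eigenbasis that is independent of $u$ and real analytic in $z\in\RR^n$.}

\head{Proof}
(a) By Lemma 1, Proposition 1 applies at every real point. The decomposition (\ref{dec}) is unique up to order, since it is the spectral decomposition at generic points. As $\RR^n$ is simply connected, the local decompositions glue to a global one. The projectors are orthogonal at generic real points, hence at all real points.

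We have $|y_{j,a}|=1$ on $\RR^n$ and $y_{j,a}(0)=1$. Choose the logarithms that vanish at $0$. The closed form $-i\sum_a\log y_{j,a}\,dz_a$ then has a real analytic primitive $F_j$ with $F_j(0)=0$. Differentiating $Y_1\Pi_j=e^{i\partial_1F_j}\Pi_j$ at the origin gives the formula for $H$.

Let $w=s_i$ be a generator of $W$. By Lemma 1, the families $C_w(z)\Pi_j(z)C_w(z)^{-1}$ and $\Pi_j(wz)$ agree up to a permutation of $j$. By analyticity, this permutation does not depend on $z$. It is trivial, because $C_w(0)=1$. It follows that the gradient of $F_j(wz)-F_j(z)$ takes values in $2\pi\mathbb Z^n$. This gradient vanishes at the origin, so it vanishes everywhere, and (\ref{cov}) follows.

(b) Fix $\Pi=\Pi_j$, and a real $u$ for which $K^+(\rho-u)$ is finite. Then $t=t(u;z)$ is real analytic in $z\in\RR^n$, and it is normal by Lemma 2. On a ball around a generic real point $z^*$, the spectral projectors of $t$ on the image of $\Pi$ are analytic. Let $Q,Q'$ be two of them, with eigenvalues $\tau\ne\tau'$. By Lemma 3,
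\[
0=Q'(\nabla_at)Q=(\tau-\tau')\,Q'\,\nabla_aQ ,
\]
and in the same way $(\nabla_aQ)Q'=0$. Any projector satisfies $Q(\nabla_aQ)Q=0$. Therefore $\Pi(\nabla_aQ)\Pi=0$. Together with $Q=\Pi Q\Pi$, this gives
\begin{equation}
\partial_aQ=[B_a,Q],\qquad B_a=[\partial_a\Pi,\Pi]+\Pi A_a\Pi .\label{par}
\end{equation}
By (a), the coefficients $B_a$ are real analytic on all of $\RR^n$. Integrating the linear equation (\ref{par}) along the segments issuing from $z^*$ extends each $Q$ to a real analytic function on $\RR^n$. All analytic identities persist. So the extended $Q$ are orthogonal projectors with sum $\Pi$, they commute with every $t(u')$, and $t(u)$ is a scalar on each of them.

Do this for each admissible real $u$. The resulting projectors commute, and their products have constant rank. Their common refinement is therefore reached after finitely many steps; call it $\{P_\alpha\}$. Every $t(u)$ is a scalar $\tau_\alpha$ on $P_\alpha$, first for these $u$ and then for all $u$ by continuation.

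The value of $\tau_\alpha$ at $u=z_a$ is given by (\ref{tY}), so it determines $j$. Summands of the same $\Pi_j$ have different $\tau_\alpha$ by construction. Covariance of $P_\alpha$ and invariance of $\tau_\alpha$ follow from (\ref{tY}), as in (a). Finally, choose an orthonormal basis in the image of each $P_\alpha(0)$, and transport it along the rays from $0$ by Kato's unitary transport \cite{Ka}. This gives the analytic eigenbasis.

\medskip
Being real analytic, the projectors are holomorphic near $z=0$. So the spectral projectors of the generic chain, and any quantity such as $\tr(P_\alpha O P_\beta O')$, converge as $z\to0$ along an arbitrary real or complex sequence. The $F_j$ play the role of the critical values of the Yang--Yang function. In models with a Bethe ansatz, such local potentials arise from the semiclassical limit of (\ref{qkz}) \cite{TV}. Here they exist globally and without one.

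\subsection{Completeness of the renormalized traces}

Let $\mathcal B$ be the algebra generated by the operators $t(u;z)$, $u\in\CC$, over the field of meromorphic functions of $z\in\CC^n$. Its elements are linear combinations of products of transfer matrices, that is, of the undressed traces of \cite{AD}. Let $\mathcal A\subset\mathcal B$ consist of the elements that are entire in $z$. Thus, whenever a combination of traces is divisible by a scalar function of $z$, the quotient belongs to $\mathcal A$. We call the elements of $\mathcal A$ renormalized traces. They commute with each other and with the transfer matrix. Write $\mathcal A(z_0)$ for the algebra of their values at $z_0$.

If III is not assumed, use the $Y_a$ as generators, and read $\Pi_j$ for $P_\alpha$ below. If $\R$ and $K^\pm$ are rational, one may replace ``meromorphic'' and ``entire'' by ``rational'' and ``polynomial''.

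\head{Theorem 2}
{\it For every $z_0\in\RR^n$, including $z_0=0$,
\begin{equation}
\mathcal A(z_0)=\bigoplus_\alpha\CC\,P_\alpha(z_0).\label{A}
\end{equation}
Its dimension is thus independent of $z_0$.

Let $L_0\subset L$ be a fixed subspace preserved by the generators for all $z$. Suppose that they have simple joint spectrum on $L_0$ for one value of $z\in\CC^n$. Then, for every real $z_0$, the algebra $\mathcal A(z_0)$ has simple spectrum on $L_0$ and restricts to a maximal commutative subalgebra of $\End L_0$.}

\head{Proof}
The space $\mathcal B$ is cut out in the space of matrices by finitely many linear equations with meromorphic coefficients. Clear their denominators. The holomorphic solutions form a coherent sheaf on $\CC^n$, whose global sections are $\mathcal A$. By Cartan's theorem A, they generate its stalk at $z_0$ over the ring $\mathcal O$ of holomorphic germs. In the rational case the same conclusion holds because $\mathcal O$ is flat over $\CC[z]$.

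The $\tau_\alpha$ are distinct. So, over the fraction field of $\mathcal O$, the span of $\mathcal B$ has the basis $\{P_\alpha\}$. A combination $X=\sum x_\alpha P_\alpha$ is holomorphic exactly when all $x_\alpha=\tr(XP_\alpha)/\tr P_\alpha$ are holomorphic, because the $P_\alpha$ are holomorphic by Theorem 1. The stalk is therefore $\bigoplus_\alpha\mathcal O P_\alpha$, which proves (\ref{A}).

The $P_\alpha(z)$ preserve $L_0$, first for generic $z$ and then by continuity. Their ranks on $L_0$ are constant. If the spectrum on $L_0$ is simple at one point, then $\dim L_0$ monomials in the generators are linearly independent on $L_0$ at that point, and hence generically. So $\dim L_0$ of the $P_\alpha$ are nonzero on $L_0$, and each of these has rank one there. This proves the theorem.

\medskip
Theorem 2 carries the generic simplicity results of \cite{FN,MN} to the renormalized traces of the homogeneous chain, whenever the parameters are unitary. In the situation of the theorem, consider any family of operators that commutes with the generators, preserves $L_0$, and is continuous at $z_0$. Its value at $z_0$ is diagonal in the basis given by the $P_\alpha(z_0)$, and so agrees on $L_0$ with an element of $\mathcal A(z_0)$. This applies in particular to dressed traces of \cite{AD} with these properties.

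Theorem 1 also attaches canonical quantum numbers to the states of the homogeneous chain, since one may travel from $z=0$ to infinity along any real path. For Gaudin models, such labellings are obtained from simplicity of the spectrum \cite{HKRW}. We do not need it.

Let $V$ be the vector representation of $\mathfrak g=sl_N$, $so_{2r+1}$ or $sp_{2r}$, the seven-dimensional representation of $G_2$, or any nontrivial irreducible representation of $sl_2$. In each case the weights of $V$ are totally ordered and have multiplicity one. The rational $\R(u)$ is a combination of the isotypic projectors of $V\otimes V$, whose coefficients are products of factors $(a+iu)/(a-iu)$ with $a$ real \cite{OW}. Up to a scalar function,
\begin{equation}
\R(u)=P\big(1+\eta\,\Omega/u+O(u^{-2})\big),\qquad u\to\infty,\label{cl}
\end{equation}
where $\Omega$ is the Casimir tensor and $\eta\neq0$. The matrices $\R(u)$ commute with each other, so I and II hold with $K^\pm=1$. Call a path a sequence of dominant weights $0=\lambda_0,\lambda_1,\dots,\lambda_n$ with $V_{\lambda_a}\subset V_{\lambda_{a-1}}\otimes V$.

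\head{Proposition 2: Quantum numbers of the homogeneous chain}
{\it For these chains the projectors $\Pi_j$ are in canonical bijection with the paths. For every real $z$, including $z=0$, the image of the projector labelled by a path is an irreducible $\mathfrak g$-module of highest weight $\lambda_n$. In particular $\mathcal A(0)$ contains $H$ and is a maximal commutative subalgebra of $\End_{\mathfrak g}(V^{\otimes n})$.}

\head{Proof}
Consider the connected region $z_1>M$, $z_{a+1}>Mz_a$, for large $M$. By (\ref{cl}), after removing a scalar factor from $Y_a$, we have there
\[
\frac{z_a}{2\eta}\,(Y_a-1)=\sum_{b\ne a}\frac{z_a^2}{z_a^2-z_b^2}\,\Omega_{ab}+O(M^{-1})=J_a+O(M^{-1}),\qquad J_a=\sum_{b<a}\Omega_{ab}.
\]
Up to a constant, $2J_a$ is the difference of the Casimir operators of the first $a$ and the first $a-1$ sites. The module $V_\lambda\otimes V$ is multiplicity free, and the highest weights of its components are totally ordered. Their Casimir eigenvalues are therefore distinct. So the joint eigenspaces of the $J_a$ are the irreducible modules attached to the paths.

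For large $M$, each of these eigenspaces is close to the image of a sum of projectors $\Pi_j(z)$. The $\Pi_j(z)$ commute with $\mathfrak g$, so this sum has irreducible image and consists of a single term. This defines the bijection. The isomorphism type of the image of $\Pi_j(z)$ is constant on $\RR^n$ by continuity. The last assertion follows from Theorem 1(a) and (\ref{A}).

\section{Conclusion and prospective}

The argument has four ingredients.

{\bf Step 1 -} The reflection equations have a deformation (\ref{qkz}), whose first order is the flatness relation (\ref{flat}).

{\bf Step 2 -} Unitarity keeps the eigenspaces transverse along one sequence approaching a given real point.

{\bf Step 3 -} Flatness forbids their limit to depend on the direction of approach, real or complex. This makes them holomorphic.

{\bf Step 4 -} Crossing turns the transfer matrix into a scattering operator of a longer chain. Its further splitting then obeys the regular linear equation (\ref{par}).

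\medskip
Three directions remain open.

\head{The spectrum of the transfer matrix without renormalization}
We have not proved that $t(u;0)$ by itself has simple spectrum, and we do not claim this for a general $R$ matrix. Theorem 1 shows what can go wrong: two distinct analytic functions $\tau_\alpha$, $\tau_\beta$ may coincide at a special value of $z$. This is the only way in which extra degeneracy can arise, and by Theorem 2 the renormalized traces still separate the two eigenspaces. Such a coincidence makes the variety of joint eigenvalues locally reducible. Simplicity would therefore follow, in any model with generically simple spectrum, from normality of that variety.

\head{Other quadratic algebras}
Theorem 1(a) uses only the relations between the operators $C_{s_i}$, and not the tensor product structure of $L$. It thus holds for unitary face models on finite-dimensional path spaces. Proposition 1 applies in the same way to twisted periodic chains. For the general quadratic and dynamical algebras discussed in \cite{AD}, what is needed is an analogue of (\ref{qkz}).

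\head{Chains that are not unitary}
In Proposition 1, normality served only to give generic diagonalizability and one sequence along which the projectors stay bounded. It would be interesting to find other sources for such a bound, for example in stochastic models.

\end{document}
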